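\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inter}{int}

\title[Uniformity and universality]{The cost of uniformity and the size of universality in the logistic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rojas and Yampolsky showed that almost every logistic map computes a language which is decidable in polynomial time, by an algorithm depending on the map, and that some logistic maps are Turing complete. We sharpen both statements. A single algorithm decides the language of almost every map. At a typical non-regular parameter it reads $e^{(\chi+o(1))n}$ digits of the parameter on words of length $n$, where $\chi>0$ is the maximal Lyapunov exponent of the attractor, and no single algorithm does better. For one fixed observer, the Turing complete parameters have Hausdorff dimension one in every open interval which contains a map with only repelling cycles. Other open intervals contain none.
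\end{abstract}

\maketitle

\section{Introduction}

A family of dynamical systems can be read as a family of programs. The parameter selects the program, and a symbolic record of one orbit is its output. Unlike ordinary programs, parameters can be perturbed or drawn at random, so it makes sense to ask what a typical one can do. Rojas and Yampolsky \cite{RY26} studied this question for the logistic maps
\[
f_a(x)=ax(1-x),\qquad a\in[0,4].
\]
Their record is the kneading sequence, and an input is accepted when a word attached to it shows up in the record. They proved that for almost every $a$ acceptance can be decided in polynomial time from the digits of $a$. They also constructed computable parameters at which acceptance is as hard as the Halting Problem.

Each half of this theorem raises a question. The fast algorithm is chosen after the parameter, so somebody who is handed a device and can only measure $a$ does not know which algorithm to run. Is there one algorithm for almost all parameters, and what does it cost? The universal parameters, in turn, come from a construction near the single point $a\approx 3.8568$, which yields countably many of them. Where else does universality occur, and how much of it is there?

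We answer both questions. One algorithm does exist, but it cannot be fast, and we find the exact exponential rate of the number of digits it has to read. The reason is dynamical. Arbitrarily close to a chaotic map there are maps with an attracting cycle, whose records contain few words. An algorithm which is also right about these maps cannot accept a word much before the critical orbit has produced it. So we have to determine how long the critical orbit of a typical map takes to produce all of its words of a given length.

Universality turns out to be as widespread as a phenomenon of measure zero can be. It has full Hausdorff dimension near every parameter without an attracting or neutral cycle. This remains true if we insist that the computational power comes from the dynamics and is not already stored in the digits of $a$.

\section{Preliminaries}

\subsection*{Turing machines}
We identify $\N$ with $\{0,1\}^*$ through the length-lexicographic order. An \emph{oracle} for $a$ answers a query $q$ with a dyadic number of $q+O(1)$ digits within $2^{-q}$ of $a$. The query costs $q$ steps, and we say that the machine has \emph{read $q$ digits}. A set is decidable, or recursively enumerable (r.e.), \emph{relative to $a$} if some machine decides or enumerates it with every oracle for $a$. Costs are worst-case over oracles and over inputs of length $n$. Completeness refers to many-one reductions.

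\subsection*{Logistic computers}
Put $c=c_0=1/2$ and $c_k=c_k(a)=f_a^k(c)$. We write $f$ for $f_a$ when $a$ is fixed. The \emph{itinerary} of $x$ has $j$-th symbol $0$ if $f^j(x)<c$ and $1$ otherwise. The \emph{kneading sequence} $K(a)$ is the itinerary of $c_1$, and $L(a)$ is the set of finite words occurring in it.

\begin{definition}[\cite{RY26}]
An \emph{observer} is a polynomial-time map $\cW:\{0,1\}^*\to\{0,1\}^*$. The device $(a,\cW)$ computes the language $S_\cW(a)=\cW^{-1}(L(a))$. It is \emph{Turing complete} if this language is r.e.-complete.
\end{definition}

The identity observer computes $L(a)$ itself, and an algorithm for $L(a)$ gives one for every $S_\cW(a)$. We also use the \emph{power observer} $\cW_*(z)=z^{|z|}$, which repeats the word $z$ exactly $|z|$ times.

\subsection*{Logistic dynamics}
A parameter is \emph{regular} if $f_a$ has a hyperbolic attracting cycle, and \emph{superattracting} if $c$ is periodic. Let $\cN$ be the set of parameters for which all cycles are repelling.

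A \emph{core of period $p$} is an interval $I$ with endpoints $c_p,c_{2p}$ such that $c,c_{3p}\in\inter I$, $f^p(I)=I$, and $I,\dots,f^{p-1}(I)$ are pairwise disjoint. We denote the union of these intervals by $A$. Their endpoints are $c_1,\dots,c_{2p}$. A parameter $a\in\cN$ is \emph{infinitely renormalizable} if it has cores of arbitrarily large period. It is \emph{transitive} if it has a core such that $f^p|_I$ is topologically exact and the critical orbit is dense in $A$. In the transitive case we always use this core, and put
\[
\chi(a)=\lim_{n\to\infty}\frac1n\log\max_{x\in A}|Df^n(x)|.
\]

Let $D_k=D_k(a)=Df^{k-1}(c_1)$. We rely on the following known results.

\begin{itemize}
\item[(F1)] If $a\notin\cN$, then $K(a)$ is eventually periodic. If $a\in\cN$, then the preimages of $c$ are dense in $[0,1]$ \cite{dMvS}, and no other parameter has the same kneading sequence \cite{GS97,Ly97}.

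\item[(F2)] Almost every non-regular $a$ is transitive \cite{Ly02,AM05b} and satisfies the following three conditions \cite{AM05a,AM03}. It is Collet--Eckmann: $\liminf\frac1k\log|D_k|>0$. It has polynomial recurrence: $\inf_k k^2|c_k-c|>0$. It is weakly regular:
\[
\lim_{\delta\to0}\limsup_{T\to\infty}\frac1T\sum_{j\le T,\ |c_j-c|<\delta}\bigl|\log|f'(c_j)|\bigr|=0.
\]

\item[(F3)] If $a$ is Collet--Eckmann, then $\tau=\lim_k c_k'(a)/D_k$ exists and is nonzero \cite{Le02}. Moreover, there are $r,\alpha,C>0$ such that for every complex disc of radius at most $r$ centered in $[0,1]$, all components of its preimage under $f^i$ have diameter at most $Ce^{-\alpha i}$ \cite{PRS03}.

\item[(F4)] If $a$ is transitive and Collet--Eckmann, then $\chi(a)>0$ is the supremum of the Lyapunov exponents of the cycles in $A$. Indeed, $\log|f'|$ is upper semicontinuous, so $\chi(a)$ is the exponent of an ergodic measure on $A$. A positive exponent of such a measure is approximated by exponents of cycles in $A$, by the Katok--Pesin theory for interval maps \cite{PR19}.
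\end{itemize}

Throughout, $C$ denotes positive constants which may depend on the parameter and on other fixed data, and may change from line to line.

\section{Main results}

Our first theorem removes the dependence of the algorithm on the parameter, and gives the price of doing so.

\begin{theorem}[\bf Typical parameters]\label{thm:typical}
There is an oracle machine $\cM$ with properties {\rm(i)} and {\rm(ii)} below, and it is optimal in the sense of {\rm(iii)}.
\begin{itemize}
\item[(i)] $\cM$ decides $L(a)$ whenever $a$ is transitive, or infinitely renormalizable, or regular and not superattracting. In particular it does so for almost every $a$. In the regular case it runs in polynomial time.
\item[(ii)] For almost every non-regular $a$, the machine $\cM$ reads $e^{(\chi(a)+o(1))n}$ digits and makes at most $e^{(2\chi(a)+o(1))n}$ steps on words of length $n$.
\item[(iii)] For almost every non-regular $a$, every machine which decides $L(b)$ for $b=a$ and for a dense set of $b$ reads at least $e^{(\chi(a)-o(1))n}$ digits of $a$.
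\end{itemize}
In contrast, one integer of advice restores polynomial time:
\begin{itemize}
\item[(iv)] For every transitive $a$, a machine which knows the period of the core decides $L(a)$ in time $O(n^2\log n)$, reading $O(n)$ digits.
\end{itemize}
\end{theorem}

Thus the nonuniformity in \cite[Theorem 3.1(i)]{RY26} can be removed for decidability, but not for polynomial time. The exponent of the number of digits is determined exactly. For the optimal running time we only show that the exponent lies between $\chi(a)$ and $2\chi(a)$.

The dynamical content of (ii) and (iii) is the following. Let $T_n(a)$ be the least $T$ such that all words of length $n$ in $L(a)$ occur in the first $T$ symbols of $K(a)$.

\begin{theorem}[\bf Cover time of the critical orbit]\label{thm:cover}
For almost every non-regular $a$,
\[
\lim_{n\to\infty}\frac1n\log T_n(a)=\chi(a).
\]
\end{theorem}

Our last theorem locates the universal parameters and measures them.

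\begin{theorem}[\bf Universal parameters]\label{thm:universal}
Let $U$ be an open interval of $[0,4]$. If $U\cap\cN=\emptyset$, then no device with parameter in $U$ is Turing complete. Otherwise:
\begin{itemize}
\item[(i)] $U$ contains a polynomial-time computable parameter which is Turing complete both for the identity observer and for $\cW_*$.
\item[(ii)] The set of $a\in U$ for which $S_{\cW_*}(a)$ is r.e.-complete, and undecidable even relative to $a$, has Hausdorff dimension $1$.
\item[(iii)] The set of $a\in U$ for which $L(a)$ is complete among the sets r.e.\ relative to $a$ has Hausdorff dimension $1$.
\item[(iv)] For each $s<1$ there is an observer $\cW$ such that, for every r.e.\ set $E$, the set $\{a\in U:S_\cW(a)=E\}$ has dimension at least $s$. It contains a polynomial-time computable parameter, obtained effectively from an index of $E$.
\end{itemize}
\end{theorem}

The sets in (ii) and (iii) have measure zero by Theorem~\ref{thm:typical}(i). The identity observer cannot replace $\cW_*$ in (ii). Indeed, for $a\in\cN$ the prefixes of $K(a)$ are the largest words of $L(a)$ in the kneading order, so by (F1) only countably many such $a$ have an r.e.\ language $L(a)$.

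\section{Related work}

The framework and the theorem that we improve are due to Rojas and Yampolsky \cite{RY26}, whose paper also surveys the literature on dynamics and computation going back to Moore \cite{Mo90}. From it we take the idea of writing self-delimiting code words into the critical orbit near the end of a renormalization window, which is done there for period three. The same authors showed in \cite{RY19} that the attractor of a quadratic map is computable from the parameter. Their algorithm is uniform for attracting cycles and for infinitely renormalizable maps, and uses the period as advice for cycles of intervals. Our rejection certificates are modeled on their trapping regions. Their lower bounds, like ours, use nearby parameters which a machine cannot tell apart, but concern specially constructed parameters.

Cover times of typical orbits of a fixed system are governed by the balls of smallest measure; see B\'ar\'any, Jurga and Kolossv\'ary \cite{BJK}, Jurga and Todd \cite{JT}, and Zhao \cite{Zh}. In Theorem~\ref{thm:cover} the point is fixed and the map varies, so those results do not apply. Avila and Moreira proved that the typical critical orbit is equidistributed \cite{AM05b} and found its rate of return to $c$ \cite{AM05a}. Aspenberg and Persson \cite{AP} treated shrinking targets in families of piecewise expanding maps. Our tools are Tsujii's distortion estimate \cite{Ts93} (see also \cite{GaS}), Pliss times \cite{Pl72}, and mean porosity \cite{KR97}. The interval test of Section~\ref{s:typical} follows paths in Hofbauer's tower \cite{Ho80}.

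Zakeri \cite{Za} proved that the non-recurrent real quadratic parameters have dimension one. The transfer of a large hyperbolic set to the parameter space, which we use, goes back to Shishikura \cite{Sh98}. What Theorem~\ref{thm:universal} adds is control of the language along such sets, with an observer that depends neither on the location nor on the dimension sought.

\section{The typical case: proof of Theorem~\ref{thm:typical}(i) and (iv)}\label{s:typical}

We start by observing that no recurrence hypothesis is needed to compute the kneading sequence.

\begin{lemma}\label{lem:sep}
If $a\in\cN$, then $|c_k-c|>4^{-k-2}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Suppose that $d=|c_k-c|\le4^{-k-2}$. Then $d>0$, since $c$ is not periodic. On $[c-2d,c+2d]$ we have $|Df^k|\le16d\cdot4^{k-1}\le1/4$. So $f^k$ contracts this interval into itself, and there is an attracting cycle.
\end{proof}

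We compute with intervals whose endpoints have $q$ digits, rounding outwards. Since $|f'|\le4$, the error after $k$ iterations is $O(4^k2^{-q})$. Hence for $a\in\cN$ the first $k$ symbols of $K(a)$ are found with $q=4k+O(1)$, in time $O(k^2\log k)$ by fast multiplication \cite{HH21}.

\subsection*{The interval test}
Let $H_0=[0,c]$ and $H_1=[c,1]$. Given a closed interval $X$ and a word $w=w_0\dots w_{n-1}$, put
\[
X_0=X,\qquad X_{i+1}=f(X_i\cap H_{w_i}).
\]
We say that $X$ \emph{carries} $w$ if $X_n\ne\emptyset$. Equivalently, the interval
\[
Z(X,w)=\{x\in X: f^i(x)\in H_{w_i}\text{ for all }i<n\}
\]
is nonempty. Its interior points have itineraries starting with $w$.

\begin{lemma}\label{lem:test}
Let $a\in\cN$ have a core of period $p$, and let $X$ be a component of $A$. Each nonempty $X_i$ is a nondegenerate interval with endpoints among $c_1,\dots,c_{2p+i}$. If $a$ is transitive, or if $p\ge n$, then $w\in L(a)$ if and only if some component of $A$ carries $w$.
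\end{lemma}

\begin{proof}
The first claim follows by induction, as no $c_j$ with $j\ge1$ equals $c$. Every word of $L(a)$ is carried, because the critical orbit lies in $A$. Conversely, let $X$ carry $w$. Then $Z(X,w)$ is nondegenerate, and in the transitive case the critical orbit enters its interior. If $p\ge n$, at most one of $X,\dots,f^{n-1}(X)$ contains $c$, and the corresponding iterate maps $X$ homeomorphically onto $I$. So $w$ begins the itinerary of one of the two endpoints of $X$, and these lie on the critical orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(iv)]
Compute $2p+n$ symbols of $K(a)$. Run the test on each component of $A$, storing only the indices of the endpoints of $X_i$. Each update requires looking up two of the computed symbols.
\end{proof}

\subsection*{The uniform machine}
A \emph{certificate} consists of a closed interval $J\subset[0,1]$ with dyadic endpoints and of positive integers $p,k,m$. It \emph{refutes} a word $w$ of length $n$ if:
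\begin{enumerate}
\item $c_k\in\inter J$ and $f^p(J)\subset\inter J$, with interiors taken in $[0,1]$;
\item $c_1,\dots,c_{k+m+n}$ differ from $c$, and $w$ does not occur in their symbols;
\item no interval $f^j(J)$ with $m\le j<m+p$ carries $w$.
\end{enumerate}
By (1), the intervals in (3) contain the critical orbit from time $k+m$ on. So a refuted word is not in $L(a)$. When (1)--(3) hold, interval arithmetic of sufficient precision verifies them.

Enumerate the certificates so that the $j$-th one has $p,k,m\le j$ and endpoints of at most $j$ digits. The machine $\cM$ works in stages $s$, where $s$ runs through the powers of two larger than $n$. At stage $s$ it uses $5s$ digits. It computes $c_1,\dots,c_s$, and accepts if $w$ occurs among the symbols so certified. Then it tries the first $\log_2s$ certificates, and rejects if it verifies that one of them refutes $w$. The machine never gives a wrong answer, and stage $s$ takes $s^{2+o(1)}$ steps.

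\subsection*{The regular case}
Let $a$ be regular and not superattracting. The critical orbit stays at a positive distance from $c$, and $K(a)$ is eventually periodic. So words of $L(a)$ are accepted at a stage $O(n)$. Let $p$ be the period of the attracting cycle. Choose a small $J$ around one of its points, and a time $k$, satisfying (1). The intervals $f^j(J)$ stay away from $c$ and carry only words from the periodic tail of $K(a)$. So this certificate, with $m=1$, rejects all other words at a stage $O(n)$.

\subsection*{The non-regular case}
Let $a\in\cN$. By Lemma~\ref{lem:sep}, words of $L(a)$ are accepted at a stage $O(n+T_n(a))$.

Let $I$ be a core of period $p$ and put $g=f^p$. Assume that $I=[c_{2p},c_p]$, the other orientation being symmetric. Take $J=[x_-,x_+]$ with $x_+$ slightly larger than $c_p$ and $x_-$ slightly smaller than $g(x_+)$. Both $g(x_-)$ and $g^2(x_+)$ are close to $c_{3p}\in\inter I$. Therefore
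\[
g(J)=[g(x_+),c_p]\subset\inter J,\qquad g^2(J)=I.
\]
For the certificate with $k=p$ and $m=2p$, the intervals in (3) are the components of $A$.

If $a$ is infinitely renormalizable and $w\notin L(a)$, then by Lemma~\ref{lem:test} any core of period $p\ge n$ gives a certificate refuting $w$. If $a$ is transitive, a single certificate refutes all $w\notin L(a)$. In this case, at the first $i$ with $X_i\cap H_{w_i}=\emptyset$, the distance from $X_i$ to $c$ is at least $4^{-2p-n-2}$, by Lemmas~\ref{lem:sep} and~\ref{lem:test}. So rejection takes place at a stage $O(n)$.

Together with (F2), this proves (i). It also shows that the upper bounds in (ii) follow from Theorem~\ref{thm:cover}.

\section{The cost of uniformity: proof of Theorems~\ref{thm:cover} and~\ref{thm:typical}(ii), (iii)}

In this section $a$ is a parameter as in (F2), and $\chi=\chi(a)$. We shall discard two further null sets along the way.

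\subsection*{Moving the parameter}
For $k\ge2$ and a small $\theta>0$, put
\[
\Delta_k=\sum_{j=1}^{k-1}\frac{|D_j|}{|D_k|\,|c_j-c|},\qquad R_k=\frac{\theta}{|D_k|\Delta_k}.
\]
The last term of the sum shows that $\Delta_k\ge1/2$. In particular $R_k\to0$ exponentially.

\begin{lemma}\label{lem:dist}
If $\theta$ is small enough, then for all large $k$ and all $b$ with $|b-a|\le R_k$, the points $c_j(b)$ and $c_j(a)$ lie strictly on the same side of $c$ for $1\le j<k$, and
\[
\frac12\le\frac{c_k'(b)}{\tau D_k(a)}\le2.
\]
\end{lemma}

\begin{proof}
Put $v(x)=x(1-x)$ and $S=\sum_j|D_j(a)|^{-1}$. The chain rule gives
\begin{equation}\label{eq:chain}
c_j'(b)=D_j(b)\sum_{i=1}^j\frac{v(c_{i-1}(b))}{D_i(b)}.
\end{equation}
Let $l<k$, and suppose that $|D_j(b)/D_j(a)-1|\le1/2$ for all $j\le l$ and all $b$ in the interval. This holds for $l=1$. By \eqref{eq:chain} we have $|c_j'(b)|\le S|D_j(a)|$ for $j\le l$, whence
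\begin{equation}\label{eq:sum}
\sum_{j=1}^{l}\frac{|c_j(b)-c_j(a)|}{|c_j(a)-c|}\le S\theta.
\end{equation}
Also $kR_k=O(\theta)$, since the $|D_j(a)|$ are bounded below. Therefore
\[
\frac{D_{l+1}(b)}{D_{l+1}(a)}=\Bigl(\frac ba\Bigr)^l\prod_{j=1}^l\frac{c_j(b)-c}{c_j(a)-c}=1+O(\theta),
\]
with a constant independent of $k$ and $l$. For small $\theta$ the induction continues up to $l=k-1$, and \eqref{eq:sum} gives the first claim. Finally, the sum in \eqref{eq:chain} for $j=k$ differs by $O(\theta)$ from its value at $a$, which tends to $\tau\ne0$.
\end{proof}

\begin{lemma}\label{lem:good}
There are $\sigma>0$ and a set $G\subset\N$ of positive lower density such that every $k\in G$ satisfies $\Delta_k\le C$ and $|D_k|\ge e^{\sigma(k-j)}|D_j|$ for all $j<k$.
\end{lemma}

\begin{proof}
Let $\ell_j=\log|f'(c_j)|\le\log4$. Choose $\sigma>0$ with $\sum_{j<T}\ell_j\ge2\sigma T$ for large $T$. By Pliss's lemma, the set of $k$ satisfying the second condition has lower density $\vartheta>0$. From this set remove the intervals $(j,\,j+2|\ell_j|/\sigma]$, for all $j$ with $|c_j-c|<\delta$. By weak regularity, the removed set has upper density at most $\vartheta/2$ if $\delta$ is small. Since $|c_j-c|^{-1}=2ae^{-\ell_j}$, for each remaining $k$ the $j$-th term of $\Delta_k$ is at most $\max(8,\delta^{-1})e^{-\sigma(k-j)/2}$.
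\end{proof}

For large $k\in G$, let $Q_k\ni a$ be the half-open dyadic interval with $R_k/2<|Q_k|\le R_k$. Its length is comparable to $|D_k|^{-1}$. So $|Q_k|\le Ce^{-\sigma k}$, and boundedly many $k\in G$ share the same $Q_k$.

By Lemma~\ref{lem:dist}, the lengths of the intervals $c_k(Q_k)$ are bounded below. Every interval contains a preimage of $c$, and $f^p|_I$ is exact. By compactness there is $m_0$ such that, for every large $k\in G$,
\begin{equation}\label{eq:onto}
f_a^m\bigl(c_k(Q_k)\bigr)\supset I\quad\text{for some }m\le m_0.
\end{equation}
Since $|f_b-f_a|\le|b-a|/4$, we also have
\begin{equation}\label{eq:pert}
|c_{k+i}(b)-f_a^i(c_k(b))|\le4^i|Q_k|\qquad(b\in Q_k,\ i\ge0).
\end{equation}

\subsection*{The upper bound}
We first show that each word has a target which is not too small.

\begin{lemma}\label{lem:target}
For every $w\in L(a)$ of length $n$ there is an interval $Z_w\subset A$ of length at least $e^{-(\chi+o(1))n}$, uniformly in $w$, whose points $x$ have itinerary starting with $w$ and satisfy $|f^j(x)-c|\ge e^{-Cn}$ for $j<n$.
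\end{lemma}

\begin{proof}
Let $X$ be a component of $A$ carrying $w$, and let $Z=Z(X,w)$. If no $X_i$ with $i<n$ contains $c$, then $Z=X$. Otherwise take the last such $i$. Then $f^i(Z)=X_i\cap H_{w_i}$ has endpoints $c$ and $c_l$ with $1\le l\le2p+n$. Its length is at least $n^{-2}/C$ by polynomial recurrence. The definition of $\chi$ now gives $|Z|\ge e^{-(\chi+o(1))n}$.

Let $Z_w$ be the middle third of $Z$. Take $x\in Z_w$ and $j<n$, and put $\eta=|f^j(x)-c|$. The function $|f^j-c|$ is monotone on $Z$, so one of the outer thirds $Z'$ has $|f^j(Z')|\le\eta$. By (F3) there is $m$ with $n\le m\le Cn$ and $|f^m(Z')|\ge r$. Thus $4^m\eta\ge r$.
\end{proof}

Given $B\subset[0,4)$ and $d\ge1$, call a dyadic interval $Q\subset[0,4)$ \emph{porous} if it contains a \emph{hole}: a dyadic interval of length $2^{-d}|Q|$ disjoint from $B$.

\begin{lemma}\label{lem:porous}
The points of $B$ which lie in at least $Nd$ porous intervals form a set of measure at most $4d(1-2^{-d})^{N-1}$.
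\end{lemma}

\begin{proof}
Sort the dyadic intervals by their generation modulo $d$. Each point in question lies in $N$ porous intervals of one class. Fix a class, and say that a porous interval of this class meeting $B$ has level $j$ if it lies in exactly $j-1$ larger ones. An interval of level $j+1$ lies in an interval $Q$ of level $j$, is no longer than a hole of $Q$, and meets $B$. So it is disjoint from that hole. Hence the total length is multiplied by at most $1-2^{-d}$ from each level to the next.
\end{proof}

For a rational $\gamma>0$ put
\[
d=\lceil\gamma n\rceil,\qquad N=n^22^d,\qquad T=n^42^d.
\]
For a word $w$ of length $n$, let $B_w$ be the set of $b$ such that $w$ does not occur in the first $T$ symbols of $K(b)$. The bounds of Lemma~\ref{lem:porous}, summed over these words, give at most $2^n\cdot4d\,e^{1-n^2}$, which is summable in $n$. By Borel--Cantelli we may assume that, for every rational $\gamma$ and all large $n$, no $w$ has $a\in B_w$ with $a$ in $Nd$ intervals porous for $B_w$.

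Now let $\gamma\log2>\chi$, let $n$ be large, and let $w\in L(a)$. We claim that $Q_k$ is porous for $B_w$ whenever $k\in G$ and $n^2\le k\le T/2$. By \eqref{eq:onto} there are $i\le m_0+p$ and $b_0\in Q_k$ such that $f_a^i(c_k(b_0))$ is the midpoint of $Z_w$. By Lemma~\ref{lem:dist},
\[
f_a^i(c_k(b))\in Z_w\quad\text{for all }b\in Q_k\text{ with }|b-b_0|\le|Z_w||Q_k|/C.
\]
During the next $n$ steps the error in \eqref{eq:pert} is at most $C4^ne^{-\sigma n^2}$, which is less than the margin in Lemma~\ref{lem:target}. So the $f_b$-itinerary of $c_{k+i}(b)$ starts with $w$, and $b\notin B_w$. As $2^{-d}/|Z_w|\to0$, these $b$ include a hole. This proves the claim.

There are at least $T/C>Nd$ distinct intervals $Q_k$ of this kind. Hence $a\notin B_w$. We conclude that $T_n(a)\le T$ for large $n$, and so
\[
\limsup_{n\to\infty}\frac1n\log T_n(a)\le\chi.
\]

\subsection*{The lower bound}
We show that the critical orbit cannot approach a cycle too early. For this we need to bound $\Delta_k$ at times outside $G$.

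\begin{lemma}\label{lem:koebe}
There is $C_0$ such that the following holds for large $k$, with $i_0=\lceil C_0\log k\rceil$. If $0<\rho\le r$ and $|c_k-c_l|\ge\rho$ for $1\le l\le i_0$, then $\Delta_k\le C\rho^{-1}\log k$.
\end{lemma}

\begin{proof}
For $1\le i<k$, let $W_i\ni c_{k-i}$ be the component of the $f^i$-preimage of the open complex disc of radius $\rho$ about $c_k$. For $i\le i_0$ we have $c\notin W_i$, by hypothesis. For $i>i_0$ and $C_0$ large, (F3) and polynomial recurrence give $\operatorname{diam}W_i<|c_{k-i}-c|$, so again $c\notin W_i$. Thus $f^i$ is univalent on each $W_i$, and Koebe's one-quarter theorem gives
\[
\frac{\rho}{4|Df^i(c_{k-i})|}\le\min\bigl(|c_{k-i}-c|,\ Ce^{-\alpha i}\bigr).
\]
Since $D_k/D_{k-i}=Df^i(c_{k-i})$, we obtain
\[
\rho\Delta_k\le4i_0+Ck^2\sum_{i>i_0}e^{-\alpha i}\le C\log k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:avoid}
For almost every non-regular $a$, every periodic point $z$ of $f_a$ and every $\eps>0$,
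\[
\inf_{k\ge1}k^{1+\eps}|c_k-z|>0.
\]
\end{lemma}

\begin{proof}
It suffices to treat one rational $\eps$ and one analytic branch $z(b)$ of repelling periodic points, defined on a compact interval $\Omega$ with rational endpoints and with $a\in\inter\Omega$. Put $h_k(b)=c_k(b)-z(b)$. The critical orbit of $a$ is infinite, so $h_k(a)\ne0$, and $h_k$ has finitely many zeros in $\Omega$.

For such a zero $b$, let $d(b)$ be its distance to the union of $\partial\Omega$ and the other zeros. Let $Y_k$ be the union of the intervals of radius $k^{-1-\eps/2}d(b)$ about the zeros. Then $|Y_k|\le2|\Omega|k^{-1-\eps/2}$. So we may assume that $a$ lies in only finitely many $Y_k$.

Suppose that the infimum is zero. Then there are arbitrarily large $k$ with
\[
k^{1+\eps}|h_k(a)|\le\min\bigl(1,\ l^{1+\eps}|h_l(a)|\bigr)\quad\text{for all }1\le l\le k.
\]
For such $k$ put $\rho=\frac12(k/i_0)^{1+\eps}|h_k(a)|$. For $l\le i_0$ we have $|h_l(a)|\ge2\rho$, and so $|c_l-c_k|\ge\rho$. Moreover $\rho\le i_0^{-1-\eps}\le r$. Lemma~\ref{lem:koebe} gives, for large $k$,
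\[
|D_k|R_k=\theta/\Delta_k\ge k^{1+3\eps/4}|h_k(a)|.
\]
Since $z'$ is bounded, Lemma~\ref{lem:dist} shows that $|h_k'|\ge|\tau D_k|/4$ on $[a-R_k,a+R_k]$. Hence $h_k$ has exactly one zero $b$ there, with
\[
|a-b|\le Ck^{-1-3\eps/4}R_k,\qquad d(b)\ge R_k/2.
\]
So $a\in Y_k$ for infinitely many $k$, a contradiction.
\end{proof}

Fix a small $\eps>0$. By (F4) there is a periodic point $z\in A$ with exponent greater than $\chi-\eps$. Let $\zeta$ be its itinerary and $\zeta_n$ the prefix of length $n$. The critical orbit accumulates at $z$, whose orbit avoids $c$, so $\zeta_n\in L(a)$.

By (F1), the intervals $Z([0,1],\zeta_n)$ shrink to $z$. Once they are small, the return map at $z$ expands them at almost the rate of the cycle, so their lengths are at most $Ce^{-(\chi-\eps)n}$. Lemma~\ref{lem:avoid} therefore gives:
\begin{equation}\label{eq:late}
\text{if $\zeta_n$ occurs in the first $k$ symbols of $K(a)$, then }k\ge C^{-1}e^{\frac{\chi-\eps}{1+\eps}n}.
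\end{equation}
Letting $\eps\to0$ completes the proof of Theorem~\ref{thm:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:typical}(iii)]
Consider the oracle which answers the query $j$ with a nearest multiple of $2^{-j-1}$ to $a$. Suppose that the machine accepts $\zeta_n$ after reading $q$ digits from it. The answers it received are valid for all $b$ with $|b-a|\le2^{-q-1}$.

Since $G$ has positive lower density, we can choose $k\in G$ with $k\le C(q+1)$ and $|Q_k|<2^{-q-1}$, and large enough for the estimates above. By \eqref{eq:onto}, \eqref{eq:pert} and the intermediate value theorem, some $b_0\in Q_k$ has $c_{k+m}(b_0)=c$ with $m\le m_0$. By Lemma~\ref{lem:dist}, the period $P$ of $c$ under $f_{b_0}$ satisfies $k\le P\le k+m_0$.

Choose $b$ very close to $b_0$ such that the machine decides $L(b)$. Then $\zeta_n\in L(b)$, and $K(b)$ agrees with $K(a)$ in its first $k-1$ symbols. Moreover $K(b)$ has period $P$. Indeed $f_b^P(x)=c+\eta+O((x-c)^2)$ with $\eta$ small, so all $f_b^P$-iterates of $c$ equal $c+\eta+O(\eta^2)$.

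By (F1), $K(a)$ differs from each of the finitely many shifts of $\zeta$. So some prefix of $K(a)$, of length $n_1$ say, does not occur in $\zeta$. We may assume $k>n_1$. Take an occurrence of $\zeta_n$ which starts in the first period of $K(b)$. It must end before the $n_1$-th symbol of the second period. Hence $\zeta_{n-n_1-m_0-1}$ occurs in the first $k-1$ symbols of $K(a)$. Now \eqref{eq:late} gives
\[
q+1\ge C^{-1}e^{\frac{\chi-\eps}{1+\eps}n},
\]
and $\eps$ is arbitrary.
\end{proof}

Applied to $\cM$, this also gives the matching lower bound in Theorem~\ref{thm:typical}(ii).

\section{Constructing universal parameters: proof of Theorem~\ref{thm:universal}(i)--(iv)}

Assume that $U$ meets $\cN$, and fix $0<s<1$.

Call $t<4$ a \emph{tip} of period $P\ge2$ if there is a closed interval $I$ centered at $c$ such that $c\notin f_t^i(I)$ for $0<i<P$, and $g=f_t^P$ maps each half of $I$ homeomorphically onto $I$. The critical orbit of a tip lands on a repelling cycle, so tips are Collet--Eckmann and lie in $\cN$. Every superattracting parameter of period $P\ge2$ lies in a renormalization window which ends at a tip of period $P$, and the two parameters share their first $P-1$ kneading symbols \cite{dMvS}.

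\begin{lemma}
The interval $U$ contains a tip.
\end{lemma}

\begin{proof}
Let $a_0\in U\cap\cN$. The map $K$ is continuous at every parameter which is not superattracting, and by (F1) it is not constant near $a_0$. So some of the functions $c_k-c$ vanish arbitrarily near $a_0$. This gives superattracting parameters $b_j\to a_0$, whose periods tend to infinity. The corresponding tips satisfy $K(t_j)\to K(a_0)$. An accumulation point $t$ of the $t_j$ is not superattracting, because regular parameters form an open set. So $K(t)=K(a_0)$, and $t=a_0$ by (F1).
\end{proof}

Fix a tip $t\in U$, and let $\beta\in\partial I$ be the fixed point of $g$. Let $I_0\ni\beta$ and $I_1$ be the halves of $I$, with inverse branches $\psi_j:I\to I_j$. For a word $y=y_1\dots y_m$ put $\psi_y=\psi_{y_1}\circ\dots\circ\psi_{y_m}$ and $I_y=\psi_y(I)$. By (F1), $\max_{|y|=m}|I_y|\to0$.

Let $\Theta(j)$ be the first $P$ itinerary symbols of the interior points of $I_j$. The words $\Theta(0)$ and $\Theta(1)$ differ in their first symbol and continue with a common word $u$. We extend $\Theta$ by concatenation.

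\subsection*{A large alphabet}
Choose a compact interval $V\subset\inter I$ with $I_{11}\subset\inter V$. Every $\psi_y$ is a diffeomorphism on $\inter I$. By the Koebe principle \cite{dMvS}, these maps have uniformly bounded distortion on $V$. Put $r_y=\frac12\min_V|\psi_y'|$.

Let $\cJ$ be the set of words of length $m$ which begin with $11$, except $110^{m-2}$. We call them \emph{free blocks}.

\begin{lemma}
There are arbitrarily large $m$ for which $\sum_{y\in\cJ}r_y^s>1$.
\end{lemma}

\begin{proof}
The map $g$ has an absolutely continuous invariant probability measure $\mu$ with support $I$ \cite{Mi81}. Khintchine's recurrence theorem gives $\limsup_m\mu(I_{11}\cap g^{-m}I_{11})>0$. By absolute continuity, the Lebesgue measures of these sets are bounded below along a subsequence. They are covered by the intervals $\psi_y(V)$ with $y\in\cJ\cup\{110^{m-2}\}$. By bounded distortion, $\sum_{\cJ}r_y$ is bounded below along the subsequence, while $\max_{\cJ}r_y\to0$. The claim follows since $s<1$.
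\end{proof}

Fix such a large $m$. Add four \emph{markers} $B_j=110^{m+j}1$, $j=0,1,2,3$, and let $\cA=\cJ\cup\{B_0,\dots,B_3\}$. No block of $\cA$ is a prefix of another. So the maps $\psi_y$, $y\in\cA$, send $V$ to disjoint compact subintervals of $\inter V$, and their derivatives on $V$ are less than $1/2$ in modulus. We also read sequences $\omega\in\cA^\N$ as binary sequences.

\begin{lemma}[Landing]\label{lem:landing}
There are $M\ge m+4$, $\kappa>0$ and a map $\omega\mapsto a(\omega)$ from $\cA^\N$ to $U$ such that:
\begin{enumerate}
\item $K(a(\omega))=u\,\Theta(10^M\omega)$;
\item if $\omega$ and $\omega'$ share exactly $k$ initial blocks, then $|a(\omega)-a(\omega')|\ge\kappa\prod_{j\le k}r_{\omega_j}$;
\item $q$ digits of $a(\omega)$ can be computed from $O(q)$ blocks of $\omega$ in time polynomial in $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a$ in a small interval $\Omega\subset U$ around $t$, the finitely many branches $\psi_y|_V$, $y\in\cA$, continue analytically to branches $\psi_{a,y}:V\to V$. These still have disjoint images and satisfy $r_y\le|\psi_{a,y}'|\le1/2$. Points of $\psi_{a,y}(V)$ have $f_a$-itinerary starting with $\Theta(y)$. Hence
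\[
\pi_a(\omega)=\lim_{k\to\infty}\psi_{a,\omega_1}\circ\dots\circ\psi_{a,\omega_k}(c)
\]
has itinerary $\Theta(\omega)$. By uniform contraction it is $C^1$ in $a$, with derivative bounded independently of $\omega$.

Let $\beta_a$ and $\varphi_a$ be the continuations of $\beta$ and $\psi_0$. After shrinking $\Omega$, a fixed iterate of $\varphi_a$ takes $V$ into a neighborhood of $\beta$ on which $\varphi_a$ is a uniform contraction. Therefore, as $M\to\infty$, the functions
\[
F_\omega(a)=c_{2P}(a)-\varphi_a^M(\pi_a(\omega))
\]
converge to $F(a)=c_{2P}(a)-\beta_a$ in $C^1(\Omega)$, uniformly in $\omega$.

We have $F(t)=0$. Also $F'(t)\ne0$, since otherwise the derivatives $c_{jP}'(t)$ would be bounded, contrary to (F3). Shrink $\Omega$ again and fix a large $M$. Then $C^{-1}\le|F_\omega'|\le C$ on $\Omega$, and each $F_\omega$ has a unique zero $a(\omega)\in\Omega$.

At this parameter the point $c_P$ is close to the endpoint of $I$ other than $\beta$, and $c_{2P}$ has itinerary $\Theta(0^M\omega)$. This gives (1). For (2), put $a=a(\omega)$. Since the branches have disjoint images,
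\[
C|a-a(\omega')|\ge|F_{\omega'}(a)-F_\omega(a)|\ge C^{-1}|\pi_a(\omega)-\pi_a(\omega')|\ge C^{-2}\prod_{j\le k}r_{\omega_j}.
\]
For (3), note that the branches are fixed compositions of the maps $x\mapsto\frac12\pm\sqrt{\frac14-\frac xa}$, used away from their singularities. So $F_\omega$ can be evaluated to $q$ digits in polynomial time from $O(q)$ blocks. Its zero is found by bisection: when the sign at a midpoint cannot be determined, that midpoint is within $C2^{-q}$ of the zero.
\end{proof}

\subsection*{Writing a set into the orbit}
The \emph{code} of a binary word $e=e_1\dots e_l$ is
\[
\langle e\rangle=B_2B_{e_1}\cdots B_{e_l}B_3.
\]
For a set $E$, let $\cG_E$ be the set of finite concatenations of free blocks and of codes of elements of $E$.

\begin{lemma}[Synchronization]\label{lem:sync}
Let $\omega$ be an infinite concatenation of free blocks and of codes of elements of $E$. If $\Theta(\langle e\rangle)$ occurs in $K(a(\omega))$, then $e\in E$.
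\end{lemma}

\begin{proof}
Outside the first positions of the $\Theta$-blocks, a symbol of $K(a(\omega))$ depends only on its position modulo $P$. Since $\langle e\rangle$ contains both letters, an occurrence of $\Theta(\langle e\rangle)$ must be aligned with these blocks. So $\langle e\rangle$ occurs in $10^M\omega$.

Every block of $\cA$ starts with $1$. Hence the maximal runs of at least $m$ zeros in $10^M\omega$ are the initial run, of length at least $m+4$, and those in the markers. Consecutive such runs of lengths $m+2,m+e_1,\dots,m+e_l,m+3$ can only come from a code $\langle e\rangle$ of the concatenation.
\end{proof}

Let $x\in\cJ^\N$, and let $E$ be enumerated by a fixed machine with access to $x$, which it may ignore. Let $E_i$ be the part enumerated in $i$ steps. We build a sequence $\omega(x)$ as follows.

For each $i\ge1$, reserve the $i$ block positions $2^i\le j<2^i+i$. Order words by their number of blocks and then lexicographically. In the $i$-th reserved stretch write the first word of $\cG_{E_i}$ which has at most $i$ blocks and has not been chosen before, if there is one. Fill the rest of the stretch with a fixed free block. At every unreserved position $j$ write $x_j$.

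Each word of $\cG_E$ has finitely many predecessors, so it is eventually written. Filling the $i$-th stretch takes $2^{O(i)}$ steps, so the first $k$ blocks of $\omega(x)$ are computed from $x$ in time polynomial in $k$.

Put $a_x=a(\omega(x))$. By Lemma~\ref{lem:landing}(3), this parameter has an oracle computable from $x$. For $z_e=\Theta(\langle e\rangle)$, Lemma~\ref{lem:sync} and the construction give
\begin{equation}\label{eq:reduce}
e\in E\iff z_e\in L(a_x)\iff z_e\in S_{\cW_*}(a_x).
\end{equation}
For the last equivalence, note that all powers of $\langle e\rangle$ are in $\cG_E$ when $e\in E$.

\subsection*{Dimension}
Choose positive rational weights $\nu_y\le r_y^s$, $y\in\cJ$, with sum $1$. Let the $x_j$ be independent with this distribution. Only $O(\log^2k)$ of the first $k$ positions are reserved. So for any blocks $y_1,\dots,y_k$,
\begin{equation}\label{eq:prob}
\Pr\bigl(\omega(x)\text{ begins with }y_1\dots y_k\bigr)\le C^{\log^2k}\prod_{j\le k}r_{y_j}^s.
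\end{equation}

\begin{lemma}\label{lem:dim}
If $\mathcal X\subset\cJ^\N$ has probability one, then $\{a_x:x\in\mathcal X\}$ has Hausdorff dimension at least $s$.
\end{lemma}

\begin{proof}
Given $\omega$ and a small $\rho>0$, take the largest $k$ with $\kappa\prod_{j\le k}r_{\omega_j}>\rho$. Then $k=O(\log(1/\rho))$ and the product is at most $C\rho$. By Lemma~\ref{lem:landing}(2), if $|a_x-a(\omega)|\le\rho$, then $\omega(x)$ shares its first $k$ blocks with $\omega$. By \eqref{eq:prob}, this has probability at most $\rho^{s-o(1)}$. The mass distribution principle applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(i)--(iv)]
For (iv), take the observer $\cW(e)=z_e$. Then \eqref{eq:reduce} says that $S_\cW(a_x)=E$ for all $x$, and Lemma~\ref{lem:dim} gives the dimension. For a constant sequence $x$, the parameter $a_x$ is computable in polynomial time, by a program obtained from an index of $E$.

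For (i), take a constant $x$ and let $E$ be the halting set. Then $K(a_x)$ is computable, so $L(a_x)$ and $S_{\cW_*}(a_x)$ are r.e. They are complete by \eqref{eq:reduce}.

For (ii), keep this $E$ and let $x$ be random. We must show that $S_{\cW_*}(a_x)$ is r.e., although $K(a_x)$ is no longer computable. The words which occur in $K(a_x)$ after the prefix $u\,\Theta(10^M)$ are exactly the subwords of the words of $\Theta(\cG_E)$. They form an r.e.\ set which does not depend on $x$.

It remains to consider occurrences which start inside the prefix. If a given word of length $n$ occurs at a given position there, this determines the first $n/C-C$ blocks of $\omega(x)$. By \eqref{eq:prob}, the probability of this is at most $C\lambda^n$ for some fixed $\lambda<1$. Since $\sum_z\lambda^{|z|^2}<\infty$, almost surely only finitely many words $z^{|z|}$ start inside the prefix. So $S_{\cW_*}(a_x)$ is almost surely r.e., and it is complete by \eqref{eq:reduce}.

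If this language were decidable relative to $a_x$, then $x$ would compute the halting set. By Sacks's theorem \cite{DH10}, for a computable product measure the sequences which compute a given noncomputable set have probability zero. Now apply Lemma~\ref{lem:dim} and let $s\to1$.

For (iii), let $E$ be the halting set relative to $x$. A set which is r.e.\ relative to $a_x$ is r.e.\ relative to $x$. So it reduces to $E$, and by \eqref{eq:reduce} to $L(a_x)$. The set $L(a_x)$ is itself r.e.\ relative to $a_x$, because the critical orbit never returns to $c$. Again apply Lemma~\ref{lem:dim} and let $s\to1$.
\end{proof}

\section{Universality and chaos}

If $a\notin\cN$, then $K(a)$ is eventually periodic by (F1). So $S_\cW(a)$ is decidable for every observer. This proves the first assertion of Theorem~\ref{thm:universal}, and together with part (i) it gives the following.

\begin{corollary}
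The closure of the set of parameters which are Turing complete for some observer is $\overline\cN$. The same closure is obtained from the polynomial-time computable parameters and the identity observer alone.
\end{corollary}

Rojas and Yampolsky proved that Turing complete parameters have positive topological entropy \cite{RY26}. The corollary is a converse up to closure: every map without an attracting or neutral cycle is a limit of universal ones. This includes the Feigenbaum map, whose own entropy is zero.

\end{document}
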